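# A short proof of relaxation oscillations in a model for earthquake faulting

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we give a short proof that the spring-block model with Ruina friction has an attracting limit cycle when the inertia is small, and that this cycle converges on the Poincaré sphere to the singular cycle of Bossolini, Brøns and Kristiansen. The result was conjectured by these authors and proved by Kristiansen with sixteen blow-ups. We replace the blow-ups and all invariant manifold theory by elementary differential inequalities. With the slip as independent variable, we show that orbits follow an explicit polygon. A linear system of three equations then shows that the return map is a contraction. The proof covers the full parameter range of the conjecture. It also gives the period to leading order and a bound on the Floquet multipliers.

## 1. Introduction

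A fault alternates between long periods in which stress builds up and short ruptures in which it is released. A basic model of this cycle is a block pulled by a spring over a surface with rate and state friction (Burridge and Knopoff 1967, Ruina 1983). In dimensionless variables it reads

$$
\begin{aligned}
\dot x&=-e^{z}\,(x+(1+\alpha)z),\\
\dot y&=e^{z}-1,\\
\varepsilon\dot z&=-e^{-z}\Big(y+\frac{x+z}{\xi}\Big).
\end{aligned}\tag{1}
$$

For $\alpha>\xi>0$ and small $\varepsilon>0$, simulations show a stable oscillation whose amplitude grows as $\varepsilon\to0$. The theory of Fenichel (1979) does not explain it, because the oscillation leaves every compact set and the attraction to the critical manifold fades exponentially as $z\to\infty$.

Gu et al (1984) studied the phase plane for $\varepsilon=0$. Rice and Tse (1986) separated the motion into quasi-static and inertial regimes. Putelat et al (2008) and Pomeau and Le Berre (2011) matched these regimes formally.

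Bossolini et al (2017) constructed a singular cycle $\Gamma_0$ on the Poincaré sphere. Their main result is the conjecture that $\Gamma_0$ perturbs to an attracting limit cycle for every $\alpha>\xi$. Kristiansen (2020) proved the conjecture, and his is the only proof that we know of. It uses sixteen blow-ups in extended phase spaces to refine $\Gamma_0$ into a cycle of twelve segments.

The purpose of this paper is to prove the same theorem directly. We keep the plan of the last two papers, which is to show that a return map contracts, but we use none of their results. Three observations make the proof short.

- The slow motion is controlled by one function $\rho$, which satisfies a linear equation with positive forcing $\alpha-\xi$.
- During the rupture $z=\frac12\ln\varepsilon^{-1}+O(\ln\ln\varepsilon^{-1})$. To this accuracy the equations can be integrated explicitly, and the error is invisible on the Poincaré sphere.
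- Up to logarithmic factors, the rupture expands perturbations by at most $\varepsilon^{-\alpha/2}$, and the slow motion multiplies them by at most $\varepsilon^{\alpha}$.

The second observation is a rigorous form of the inertial swing described in the formal works above. For the third we use the second compound of the variational equation, a tool for orbital stability due to Muldowney (1990).

In section 2 we rewrite the model, and in section 3 we treat the reduced problem. Section 4 defines $\Gamma_0$ and states the theorem. In section 5 we follow an orbit once around the cycle, and in section 6 we estimate the derivative of the return map. Section 7 completes the proof and section 8 concludes.

## 2. Model

In (1), $x$ is the state of the contact, $y$ is the displacement of the block relative to the driver, and $e^z$ is the velocity of the block. We fix $\alpha>\xi>0$ and put

$$
L=-\tfrac12\ln(\varepsilon\xi),\qquad q=e^{-z},\qquad m=\varepsilon\xi e^{2z}=e^{2(z-L)},\qquad w=-x-\xi y,\qquad u=z-w .\tag{2}
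$$

Thus $m/2$ is a kinetic energy, and the critical manifold is the plane $C_0=\{u=0\}$.

We use the slip $s$, defined by $ds=e^z\,dt$, as independent variable. A prime denotes $d/ds$ and a dot denotes $d/dt$. Then $t'=q$, $z'=-u/m$, and (1) becomes

$$
x'=-x-(1+\alpha)z,\qquad y'=1-q,\qquad m'=-2u .\tag{3}
$$

In particular the increments along any arc of an orbit satisfy $\Delta y=\Delta s-\Delta t$. From (3) we also obtain

$$
w'=\alpha w-\xi y-\xi+\xi q+(1+\alpha)u,\qquad u'=-\frac um-w' .\tag{4}
$$

The point $X=(x,y,z)$ is recovered from $(w,y,u)$ by

$$
X=w\,(-1,0,1)+y\,(-\xi,1,0)+u\,(0,0,1).\tag{5}
$$

Throughout, $\varepsilon$ is sufficiently small, so that $L$ is large. The positive constants $c$ and $C$, and those implied by $O(\cdot)$, depend only on $\alpha$ and $\xi$. They may change from line to line.

## 3. Reduced problem

We replace $y$ by the coordinate

$$
\rho=\xi e^{-w}+\alpha w-\xi y-\xi-1 .\tag{6}
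$$

For $\alpha=\xi$, the set $\rho=0$ in $C_0$ is the separatrix $H=1$ of Bossolini et al (2017); see also Gu et al (1984). By (3) and (4),

$$
w'=1+\rho+(1+\alpha)u+\xi(q-e^{-w}),\qquad \rho'=(\alpha-\xi e^{-w})\,w'-\xi(1-q).\tag{7}
$$

On $C_0$ we have $u=0$ and $q=e^{-w}$, so the reduced problem is

$$
w'=1+\rho,\qquad \rho'=g(w,\rho):=(\alpha-\xi e^{-w})\rho+\alpha-\xi .\tag{8}
$$

Let $w_0=\ln(\xi/(2\alpha))$, and note that $w_0<-\ln2$. The following properties of $g$ are immediate:

$$
g(w,0)=\alpha-\xi>0\qquad\text{for all }w,\tag{9a}
$$

$$
g(w,1)\le-\xi\quad\text{and}\quad\partial_\rho g\le-\tfrac12\xi e^{-w}\qquad\text{for }w\le w_0,\tag{9b}
$$

$$
g(w,\rho)\ge(\alpha-\xi)(1+\rho)\qquad\text{for }w\ge0,\ \rho\ge0.\tag{9c}
$$

The finite part of $\Gamma_0$ is an orbit $W^{c,u}$ of the reduced problem. Bossolini et al (2017, section 5.2) define it as the orbit leaving the point $(-1/z,\ e^{-z}/y)=(0,1)$ of a blown-up chart. In other words, $y\to+\infty$ and $ye^z\to1$ along $W^{c,u}$ in backward time. We construct this orbit directly.

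**Proposition 3.1.** *The equation*

$$
\frac{d\rho}{dw}=f(w,\rho):=\frac{g(w,\rho)}{1+\rho}=\alpha-\xi e^{-w}+\frac{\xi(e^{-w}-1)}{1+\rho}\tag{10}
$$

*has exactly one solution $\rho_0:\mathbb R\to[0,\infty)$ with $\rho_0\le1$ on $(-\infty,w_0]$. Its graph $W^{c,u}\subset C_0$ is the only reduced orbit along which $y\to+\infty$ and $ye^z\to1$ in backward time. In forward time, $z\to+\infty$ and $y/z\to0$ along $W^{c,u}$.*

**Proof.** Consider the solution of (10) with $\rho(-k)=0$, where $-k<w_0$. By (9a) and (9b) it stays nonnegative for $w\ge -k$, and it is at most $1$ up to $w_0$. The function $f$ is bounded for $\rho\ge0$ and $w$ in a compact set. Hence the solution exists for all $w\ge-k$, and the Arzelà–Ascoli theorem gives a limit $\rho_0$ along a sequence $k\to\infty$.

For $w\le w_0$ and $0\le\rho\le1$ we have $\partial_\rho f\le-\xi/4$. Two distinct solutions in this strip would separate exponentially as $w\to-\infty$, so $\rho_0$ is unique.

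On the graph of $\rho_0$, (6) gives $y=e^{-w}+O(|w|)$ as $w=z\to-\infty$. For $w\ge0$, (9c) gives $\rho_0\ge(\alpha-\xi)w$. Since $0\le dy/dw\le1/(1+\rho_0)$ there, we get $y=O(\ln w)$ as $w\to+\infty$. This proves the stated limits.

Conversely, suppose that $y\to+\infty$ and $ye^z\to1$ backwards along a reduced orbit. Then $w\to-\infty$ and $\dot y\to-1$, so $t\to-\infty$ and $\rho=O(|t|)$. Let $d=\operatorname{dist}(\rho,[0,1])$. By (9a) and (9b), $\dot d\le-\xi d/2$ whenever $d>0$ and $w\le w_0$. As $d$ cannot grow exponentially in backward time, it vanishes for all sufficiently negative $t$. The orbit then lies in the strip, and is therefore the graph of $\rho_0$. ∎

## 4. Statement of the main result

We map $\mathbb R^3$ into the Poincaré sphere by $\pi(X)=(X,1)/|(X,1)|$. A vector $P\ne0$ determines the point at infinity $[P]=(P,0)/|P|$. Let $\mu=\min(2\alpha,1+\alpha)$, and let $\mathcal P$ be the polygonal path with successive vertices

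$$
\begin{gathered}
P^1=(-1,0,1),\qquad P^2=(-1-\alpha,\,0,\,1),\qquad P^4=\Big(-1-\alpha,\,\frac{2\alpha}\xi,\,1\Big),\\
P^5=\Big(-1-\alpha,\,\frac{2\alpha}\xi,\,1-\alpha\Big),\qquad P^6=\Big(-\mu,\,\frac\mu\xi,\,0\Big).
\end{gathered}\tag{11}
$$

This path does not contain the origin.

**Definition.** The *singular cycle* is $\Gamma_0=[\mathcal P]\cup\pi(W^{c,u})$.

This is the cycle of Bossolini et al (2017, section 7), whose numbering we have kept. Indeed, dividing $P^1,P^2,P^4$ by their $z$-coordinates and $P^5,P^6$ by their $y$-coordinates shows that $[P^j]$ is their point $Q^j$. The four edges of $\mathcal P$ project to their segments $\gamma^{1,2}$, $\gamma^{2,4}$, $\gamma^{4,5}$ and $\gamma^{5,6}$, the last being a point when $\alpha=1$. By Proposition 3.1, $\pi(W^{c,u})$ runs from $Q^6$ to $Q^1$.

**Theorem 4.1.** *Fix $\alpha>\xi>0$. For all sufficiently small $\varepsilon>0$, system (1) has an attracting limit cycle $\Gamma_\varepsilon$, and $\pi(\Gamma_\varepsilon)\to\Gamma_0$ in Hausdorff distance as $\varepsilon\to0$.*

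*The period of $\Gamma_\varepsilon$ is $(\alpha/\xi)\ln\varepsilon^{-1}+O(\ln\ln\varepsilon^{-1})$. Its two nontrivial Floquet multipliers have modulus at most $\varepsilon^{\alpha/2}(\ln\varepsilon^{-1})^C$.*

The convergence implies that $\Gamma_\varepsilon$ is not contained in a given compact set once $\varepsilon$ is small. The first paragraph is thus the conjecture of Bossolini et al (2017) in the form proved by Kristiansen (2020, Theorem 1.4 of the arXiv version).

## 5. Analysis of the perturbed problem

Put

$$
\theta=L^{-5},\qquad \ell=L-4\ln L,\qquad K=1+\max_j|P^j| .
$$

The level $z=\ell$ is the level $m=L^{-8}$. We define a slow region $S$ and a section $\Sigma\subset S$ by

$$
S=\{|u|\le\theta,\ z\le\ell,\ |X|\le KL\},\qquad \Sigma=\{w=w_0,\ 0\le\rho\le1,\ |u|\le\theta\}.
$$

By (5) and (6), $\Sigma$ is bounded uniformly in $\varepsilon$. The next lemma takes the place of a slow manifold.

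**Lemma 5.1.** *In $S$ we have $m(1+q)\le\theta$, and the flow points strictly inwards on the faces $|u|=\theta$. At points of $S$ with $w\ge-2\ln L$,*

$$
w'=1+\rho+O(1/L),\qquad\rho'=g(w,\rho)+O(1/L).\tag{12}
$$

**Proof.** In $S$ we have $m\le L^{-8}$ and $mq=e^{z-2L}\le e^{-L}$. Hence (4) gives $mu'=-u+O(L^{-7})$, and the first two claims follow. If also $e^{-w}\le L^2$, then $q-e^{-w}=e^{-w}(e^{-u}-1)=O(L^{-3})$. So $w'=1+\rho+O(L^{-3})$ by the first equation of (7). Inserting this into the second equation gives (12). ∎

**Proposition 5.2.** *The first return map $\Pi$ of $\Sigma$ is well defined and smooth, and maps $\Sigma$ into its relative interior. For an orbit that leaves $\Sigma$ at $s=0$ and returns at $s=s_*$, there are values $0<s_1<s_4<s_5\le s_6<s_*$ with the following properties.*

*(a) The arc $[s_1,s_6]$ is at Hausdorff distance $O(\ln L)$ from $L\mathcal P$, and $X(s_j)=LP^j+O(\ln L)$ for $j=1,4,5,6$.*

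*(b) The arcs $[0,s_1]$ and $[s_5,s_*]$ lie in $S$ and have $\Delta s=O(\ln L)$.*

*(c) On $[s_1,s_4]$ we have $z\ge\ell$, with equality at both ends. This interval has length $2\alpha L/\xi+O(\ln L)$, and $m\ge cL$ outside two end intervals of length $O(\ln L)$. On $[s_4,s_5]$, $z$ decreases and both $\Delta s$ and $\Delta t$ are $O(L^{-3})$.*

*(d) On $[0,s_1]$ and $[s_6,s_*]$, equations (12) hold and $w$ increases. Moreover*

$$
\rho\ge0,\qquad X=wP^1+O(\ln(2+|w|))\qquad\text{on }[0,s_1],\tag{13}
$$

$$
0\le\rho\le1,\qquad X=e^{-w}(-\xi,1,0)+O(|w|)\qquad\text{on }[s_6,s_*].\tag{14}
$$

We prove the proposition in sections 5.1–5.5. All estimates are made up to the first exit from the ball $|X|\le KL$. They keep $X$ within $O(\ln L)$ of the convex hull of $L\mathcal P$ and the origin, so no such exit occurs.

### 5.1. From $\Sigma$ to $Q^1$

The orbit stays in $S$ until $z=\ell$. By (9a) and (12), $\rho$ stays nonnegative and $w'\ge(1+\rho)/2$. For $w\ge0$, (9c) gives $d\rho/dw\ge(\alpha-\xi)/2$, and so $\rho\ge(\alpha-\xi)w/2$. Therefore

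$$
s\le\int_{w_0}^{w}\frac{2\,d\tilde w}{1+\rho(\tilde w)}=O(\ln(2+|w|)).
$$

Since $y'=1-q$ is bounded here, $y$ obeys the same bound, and (5) gives (13). Hence $z$ first reaches $\ell$ at some $s_1=O(\ln L)$, with $X(s_1)=LP^1+O(\ln L)$.

At $s_1$ we have $z'\ge0$, that is, $u\le0$. If $u=0$, then $u'=-w'<0$. In either case $u<0$ and $z>\ell$ immediately after $s_1$.

### 5.2. From $Q^1$ through $Q^2$ to $Q^4$

Put $\sigma=s-s_1$ and follow the orbit while $z\ge\ell$. Since $q\le e^{-\ell}$ and $|y|\le KL$, the equation $y'=1-q$ gives $\sigma=O(L)$ and then $y=\sigma+O(\ln L)$. Next, $m'=-2u=O(L)$ gives $L^{-8}\le m\le CL^2$. Hence

$$
z=L+\tfrac12\ln m=L+O(\ln L).
$$

The equation for $x$ is now $x'=-x-(1+\alpha)L+O(\ln L)$. Solving it, we find

$$
X=\big(-(1+\alpha)L+\alpha Le^{-\sigma},\ \sigma,\ L\big)+O(\ln L),\qquad u=\xi\sigma-\alpha L(1-e^{-\sigma})+O(\ln L).\tag{15}
$$

It remains to find when $z$ returns to $\ell$. For $\sigma\le1$ we have $w'=-x'-\xi y'=\alpha Le^{-\sigma}+O(\ln L)>0$. Thus $u'<0$ at any zero of $u$, so $u$ stays negative and $z$ increases up to $\sigma=1$.

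For $\sigma\ge1$, integrating $m'=-2u$ gives

$$
\frac m\sigma=2\alpha L\Big(1-\frac{1-e^{-\sigma}}\sigma\Big)-\xi\sigma+O(\ln L).\tag{16}
$$

Let $\sigma_*=2\alpha L/\xi$. The bracket in (16) is at least $1/e$, so the right-hand side is at least $cL$ for $1\le\sigma\le\sigma_*/4$. For $\sigma\ge\sigma_*/4$ it equals $\xi(\sigma_*-\sigma)+O(\ln L)$. Hence $m\ge cL$ for $1\le\sigma\le\sigma_*-C\ln L$. Since $m$ cannot become negative, $z$ returns to $\ell$ at a first value $s_4=s_1+\sigma_*+O(\ln L)$.

By (15), up to an error $O(\ln L)$, the orbit traverses the edge from $LP^1$ to $LP^2$ while $\sigma\le\ln L$. It then traverses the edge from $LP^2$ to $LP^4$.

### 5.3. From $Q^4$ to $Q^5$

At $s_4$ we have $u=\alpha L+O(\ln L)$, $m=L^{-8}$ and $\varepsilon\xi e^z\le e^{-L}$. As long as $u\ge\theta$, the variable $z$ decreases and

$$
m'\le-2\theta,\qquad\frac d{dt}(\varepsilon\xi e^z)=-u\le-\theta .
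$$

Both $m$ and $\varepsilon\xi e^z$ are positive. So $u$ reaches $\theta$ at a first value $s_5$, with $\Delta s\le L^{-3}$ and $\Delta t\le L^5e^{-L}$.

Since $x'=O(L)$ and $\Delta y=\Delta s-\Delta t$, the variables $x$, $y$ and $w$ change by $O(L^{-2})$. Meanwhile $z$ falls from $\ell$ to $w+\theta=(1-\alpha)L+O(\ln L)$. The orbit therefore traverses the edge from $LP^4$ to $LP^5$, up to $O(\ln L)$, and enters $S$. In the remaining steps $z$ stays below $\ell$, so the orbit stays in $S$ by Lemma 5.1.

### 5.4. From $Q^5$ to $Q^6$

We follow the orbit until $w$ lies in the interval $I=[-2\ln L,\,w_0]$. Recall that $w(s_5)=(1-\alpha)L+O(\ln L)$. If $w(s_5)\in I$, then $\alpha=1$ and $P^5=P^6$, and there is nothing to prove.

If $w(s_5)>w_0$, then $\alpha\le1$. While $w\ge w_0$, both $q$ and $y'$ are bounded. For $s-s_5\le2/\alpha$ we therefore have $y=2\alpha L/\xi+O(\ln L)$. As $w\le L$, equation (4) gives

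$$
w'=\alpha w-\xi y+O(1)\le-\alpha L/2 .
$$

So $w$ decreases to $w_0$ with $\Delta s\le2/\alpha$, and $y$ changes by $O(1)$.

If $w(s_5)<-2\ln L$, then $\alpha\ge1$. While $w\le-2\ln L$ we have $e^z\le2L^{-2}$, and (4) gives $\dot w=\xi+O(1/L)$. So $w$ increases to $-2\ln L$ with $\Delta t=O(L)$, and hence with $\Delta s=O(1/L)$. Since $x'=O(L)$, the variable $x$ changes by $O(1)$.

The edge from $P^5$ to $P^6$ lies in $C_0$ and ends at $w=0$. Along it, $y$ is constant if $\alpha\le1$, and $x$ is constant if $\alpha\ge1$. In every case, then, the orbit traverses the edge from $LP^5$ to $LP^6$ up to $O(\ln L)$, with $\Delta s=O(1)$.

### 5.5. From $Q^6$ to $\Sigma$

We now start with $w\in I$, $y=\mu L/\xi+O(\ln L)$ and $\rho=O(L^2)$. While $w\in I$ we have $-1<\dot y<0$. By (4),

$$
w'=\xi L^2+O(L)\quad\text{at }w=-2\ln L,\qquad w'=-\xi y+O(1)\quad\text{at }w=w_0 .
$$

Hence $w$ cannot leave $I$ before $y$ has dropped to $O(1)$, which takes a time at least $cL$.

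Let $d=\operatorname{dist}(\rho,[0,1])$. When $w\in I$ and $d>0$, (9a), (9b) and (12) give $d'\le-\frac12\xi e^{-w}d-c$. Multiplying by $e^z=e^{w+u}$, we obtain

$$
\dot d\le-\tfrac13\xi\,(d+cL^{-2}).
$$

Initially $d=O(L^2)$, so $d$ vanishes within a time $O(\ln L)$. Let $s_6$ be the first value of $s$ in this step with $d=0$. Up to $s_6$ we have $\Delta s\le\Delta t=O(\ln L)$ and $X=LP^6+O(\ln L)$.

After $s_6$, and as long as $w\le w_0$, (9a), (9b) and (12) give $0<\rho<1$ and $w'\ge1/2$. So $w$ increases to $w_0$ at some $s_*=s_6+O(\ln L)$. Equations (5) and (6) give (14), and $X(s_*)$ lies in the relative interior of $\Sigma$.

This is the first return to $\Sigma$, since $w>w_0$ on $(0,s_1]$, $|X|\ge cL$ on $[s_1,s_6]$, and $w<w_0$ on $[s_6,s_*)$. The flow is transverse to $\Sigma$, so $\Pi$ is smooth by the implicit function theorem. This proves Proposition 5.2. ∎

## 6. Contraction of the return map

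In this section we use the coordinates $(x,y,m/2)$ and their Euclidean norm. In these coordinates $\Sigma$ is a rectangle in the plane $x+\xi y=-w_0$.

**Proposition 6.1.** *On $\Sigma$ we have $|D\Pi|\le L^Ce^{-\alpha L}$.*

Let $F$ be the vector field (3) in these coordinates. Its Jacobian is

$$
J=\begin{pmatrix}-1&0&-(1+\alpha)/m\\0&0&q/m\\-1&-\xi&-1/m\end{pmatrix}.
$$

Along an orbit of Proposition 5.2, let $V$ solve $V'=JV$, and put $n=F\times V$. The cross product discards the component of $V$ along the flow. Since also $F'=JF$, we have $n'=(\operatorname{tr}J)\,n-J^{\mathsf T}n$. This is the second compound equation, and it reads

$$
n_1'=n_3-\frac{n_1}m,\qquad n_2'=\xi n_3-n_2-\frac{n_2}m,\qquad n_3'=-n_3+\frac{(1+\alpha)n_1-qn_2}m .\tag{17}
$$

We measure $n$ by

$$
\|n\|=|n_1|+q|n_2|+|n_3| .
$$

The functions estimated below are locally Lipschitz. The differential inequalities hold almost everywhere, which is enough for Gronwall's lemma.

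### 6.1. The slow arcs

**Lemma 6.2.** *Along an arc contained in $S$, the quantity $\|n\|$ is multiplied by at most*

$$
CL\exp\big((\alpha+1)\Delta s-\xi(1-1/L)\Delta t\big).
$$

**Proof.** Put

$$
b=qn_2,\qquad G=n_3+(1+\alpha)n_1-b,\qquad Z=|n_1|+|b| .
$$

The combination $G$ cancels the large terms in (17). Indeed, using $q'=qu/m$, we get

$$
b'=\xi qn_3-b-\frac{(1-u)b}m,\qquad G'=(\alpha-\xi q)n_3+b-\frac{ub}m .
$$

We have $n_3=G+O(Z)$. In $S$ we also have $|u|\le\theta$ and $1+q\le\theta/m$. Hence

$$
|G|'\le(\alpha-\xi q)|G|+C\theta\,\frac Zm,\qquad Z'\le(1+\xi q)|G|-(1-C\theta)\frac Zm .
$$

Let $M=|G|+Z/L$. Since $\theta L$ is small and $1/(2m)\ge\xi q$,

$$
M'\le\big(\alpha+1-\xi(1-1/L)q\big)|G|-\frac1{2m}\,\frac ZL\le\big(\alpha+1-\xi(1-1/L)q\big)M .
$$

The claim follows from $\int q\,ds=\Delta t$ and $c\|n\|/L\le M\le C\|n\|$. ∎

### 6.2. The rupture

**Lemma 6.3.** *We have $\|n(s_5)\|\le L^Ce^{\alpha L}\,\|n(s_1)\|$.*

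**Proof.** Let $\kappa=\max(q,e^{-\ell})$. By Proposition 5.2(c), $\kappa$ is constant on $[s_1,s_4]$, increases on $[s_4,s_5]$, and equals $q$ at $s_1$ and $s_5$. For $\lambda\in\{0,\alpha\}$ put

$$
N_\lambda=(1+\lambda)|n_1|+\kappa|n_2|+|n_3| .
$$

From (17) and $q\le\kappa$ we obtain

$$
N_\lambda'\le\frac{\alpha-\lambda}m|n_1|+\kappa'|n_2|+(\lambda+\xi\kappa)|n_3|\le\Big(\lambda+\frac{\alpha-\lambda}m+\xi\kappa+\frac{\kappa'}\kappa\Big)N_\lambda .
$$

We take $\lambda=0$ on the middle interval of Proposition 5.2(c), which has length $O(L)$ and on which $m\ge cL$. We take $\lambda=\alpha$ on the two remaining intervals of $[s_1,s_5]$, which have length $O(\ln L)$. Each of the two changes of $\lambda$ costs a factor at most $1+\alpha$. By Proposition 5.2(a) and (c),

$$
\int_{s_1}^{s_5}\Big(\lambda+\frac{\alpha-\lambda}m\Big)ds=O(\ln L),\qquad\int_{s_1}^{s_5}\kappa\,ds\le CLe^{-\ell}+t(s_5)-t(s_4)=O(1),
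$$

$$
\int_{s_1}^{s_5}\frac{\kappa'}\kappa\,ds=\ell-z(s_5)=\alpha L+O(\ln L).
$$

At both ends $\|n\|\le N_\alpha\le(1+\alpha)\|n\|$, so the claim follows. ∎

### 6.3. Proof of Proposition 6.1

By Proposition 5.2(b) and Lemma 6.2, the arc $[0,s_1]$ multiplies $\|n\|$ by at most $L^C$. On $[s_5,s_*]$ we have $\Delta s=O(\ln L)$ and

$$
\Delta t=\Delta s-\Delta y=2\alpha L/\xi+O(\ln L).
$$

This arc therefore multiplies $\|n\|$ by at most $L^Ce^{-2\alpha L}$. Together with Lemma 6.3, we get

$$
\|n(s_*)\|\le L^Ce^{-\alpha L}\,\|n(0)\| .\tag{18}
$$

Take $V(0)$ tangent to $\Sigma$. Then $D\Pi\,V(0)$ differs from $V(s_*)$ by a multiple of $F$, so $n(s_*)=F\times D\Pi\,V(0)$.

On $\Sigma$, the quantities $q$, $1/q$ and $F=(-x-(1+\alpha)z,\ 1-q,\ -u)$ are bounded uniformly in $\varepsilon$. The component of $F$ normal to $\Sigma$ has size $w'/\sqrt{1+\xi^2}\ge c$. Hence $c|U|\le\|F\times U\|\le C|U|$ for every vector $U$ tangent to $\Sigma$. Applying this to both sides of (18) proves the proposition. ∎

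## 7. Proof of the main result

**Existence and stability.** The section $\Sigma$ is compact, and it is convex in the coordinates of section 6. By Propositions 5.2 and 6.1, $\Pi$ is a contraction of $\Sigma$ into its relative interior. Its unique fixed point gives a periodic orbit $\Gamma_\varepsilon$.

The nontrivial Floquet multipliers are the eigenvalues of $D\Pi$ at the fixed point. Since $e^{-L}=(\varepsilon\xi)^{1/2}$, they satisfy the stated bound, and $\Gamma_\varepsilon$ is hyperbolic and attracting. Over one period $\Delta y=0$, so the period is $\Delta t=s_*=2\alpha L/\xi+O(\ln L)$, as claimed.

**Convergence at infinity.** Let $A_\varepsilon$ be the arc $[s_1,s_6]$ of $\Gamma_\varepsilon$. By Proposition 5.2(a), $L^{-1}A_\varepsilon\to\mathcal P$ in Hausdorff distance. Since $0\notin\mathcal P$ and $\pi(LY)=(Y,1/L)/|(Y,1/L)|$, it follows that $\pi(A_\varepsilon)\to[\mathcal P]$.

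**Convergence to $W^{c,u}$.** The rest of $\Gamma_\varepsilon$ is a single arc $B_\varepsilon$ through $\Sigma$. By Proposition 5.2(d) it is parametrized by $w\in[w(s_6),w(s_1)]$. These intervals exhaust $\mathbb R$ as $\varepsilon\to0$, by (13), (14) and the bound $|X|\ge cL$ at both ends.

On $B_\varepsilon$ the function $\rho=\rho_\varepsilon(w)$ is nonnegative, and it is at most $1$ for $w\le w_0$. By (12),

$$
\frac{d\rho_\varepsilon}{dw}=f(w,\rho_\varepsilon)+o(1)
$$

uniformly on compact intervals, where the right-hand side is bounded. By the Arzelà–Ascoli theorem and the uniqueness in Proposition 3.1, $\rho_\varepsilon\to\rho_0$ locally uniformly. Also $|u|\le\theta\to0$. So for each $R$, the part of $B_\varepsilon$ with $|w|\le R$ converges to the corresponding part of $W^{c,u}$.

By (13) and (14), $\pi$ maps the parts with $w\ge R$ and $w\le-R$ into neighbourhoods of $Q^1$ and $Q^6$ respectively. These neighbourhoods shrink to points as $R\to\infty$, uniformly in $\varepsilon$. The same holds for the two ends of $W^{c,u}$. Hence $\pi(B_\varepsilon)\to\pi(W^{c,u})\cup\{Q^1,Q^6\}$.

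Taking the union with $\pi(A_\varepsilon)$ gives $\pi(\Gamma_\varepsilon)\to\Gamma_0$. This proves Theorem 4.1. ∎

## 8. Conclusions

We have proved the existence, stability and convergence of the relaxation cycle of (1) for all $\alpha>\xi>0$, without blow-ups or invariant manifold theory. The segments of $\Gamma_0$ at infinity are the projection of a polygon that the orbit follows at the scale $\ln\varepsilon^{-1}$. Its corners need no local normal forms, because an error of order $\ln\ln\varepsilon^{-1}$ in position and a logarithmic factor in the derivative are both harmless.

Stability comes from the long interval in which the spring is reloaded. Perturbations decay there at the rate $\xi$ for a time close to $(\alpha/\xi)\ln\varepsilon^{-1}$, and this outweighs their growth during the rupture. We have not tried to optimize the exponent $\alpha/2$ in the bound on the multipliers. As in the conjecture, $\alpha$ is fixed, and our estimates are not uniform as $\alpha\to\xi$.
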